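# Dark matter profile and the phase diagram of a Reissner–Nordström–anti-de Sitter black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global phase structure of a Reissner–Nordström–anti-de Sitter (RN-AdS) black hole surrounded by dark matter of general density profile $\rho(r)$. For perfect fluid dark matter we solve the Maxwell construction in closed form, for every charge and both signs of the dark matter parameter. For a general profile we prove that the phase diagram is of van der Waals type for all halo amplitudes and charges if and only if $d^3\rho/d(1/r)^3\ge 0$. Every other profile has triple points, and a globally stable critical point whose exponents differ from the van der Waals ones. In the Dehnen and generalized NFW families the dividing case is a central cusp $r^{-2}$. The NFW and Hernquist halos have tricritical points, which we locate exactly. The weak energy condition confines all transitions below the Hawking–Page temperature. The Ruppeiner curvature on the $(S,Q^2)$ plane is regular at the transitions, while the critical amplitude of the normalized curvature changes from $-1/8$ to $-1/32$ at a tricritical point.

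*Keywords:* dark matter, RN-AdS black hole, phase transition, tricritical point, Ruppeiner geometry

## 1. INTRODUCTION

Black holes carry entropy and temperature (Bekenstein 1973; Hawking 1974), and in AdS space they undergo phase transitions (Hawking & Page 1983). The RN-AdS black hole has a small/large transition like that of a van der Waals fluid (Chamblin et al. 1999; Kubizňák & Mann 2012). Its coexistence line is known exactly (Spallucci & Smailagic 2013), and the transition can be described using $Q^2$ and its conjugate $\psi=1/(2r_+)$ (Dehyadegari et al. 2017). Richer behaviour occurs in particular models. Examples are triple points (Altamirano et al. 2014; Li, Wang & Wei 2022), points with more coexisting phases (Tavakoli et al. 2022), and non-standard exponents in Lovelock gravity (Dolan et al. 2014).

Dark matter around a black hole is often modelled by the perfect fluid dark matter (PFDM) solution (Kiselev 2003; Li & Yang 2012). Xu et al. (2016) showed that its equation of state $Q^2(T,\psi)$ has an inflection point with van der Waals exponents. The critical point is now known explicitly, and coexistence lines have been computed for selected parameters (Cao et al. 2021; Li & Feng 2026). Other halos have been studied one profile at a time (e.g. Yasir et al. 2026). Zhang et al. (2026) discuss a general criterion for a first-order transition in terms of the extrema of $T(r_+)$. They note that it does not select the dominant phase, and they leave higher-order critical points open.

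Here we work with the global minimum of the free energy and leave the profile arbitrary. Our main result, Result 3, is a necessary and sufficient condition for the van der Waals picture of Xu et al. (2016), together with a description of what happens when it fails. To our knowledge this condition, the exact PFDM coexistence line, the halo tricritical points and the temperature bound are new.

Section 2 gives the spacetime. Section 3 derives the phase diagrams and the critical behaviour. Section 4 treats the thermodynamic geometry, and Section 5 is a summary.

## 2. THE SPACETIME OF DARK MATTER AROUND REISSNER–NORDSTRÖM–ADS BLACK HOLE

We set $G=c=1$ and $\Lambda=-3/l^2$, and take the dark matter stress tensor
$$T^t{}_t=T^r{}_r=-\rho,\qquad T^\theta{}_\theta=T^\phi{}_\phi=-\rho-\tfrac12 r\,\frac{d\rho}{dr}.$$
The Einstein–Maxwell equations are solved by $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$ with
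$$f=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\frac{r^2}{l^2}-\frac{2m(r)}{r},\qquad \frac{dm}{dr}=4\pi r^2\rho .\tag{1}$$
The weak energy condition for the dark matter reads $\rho\ge0$ and $d\rho/dr\le0$.

PFDM is the case
$$m=-\frac{\alpha}{2}\ln\frac{r}{|\alpha|},\qquad 8\pi\rho=-\frac{\alpha}{r^3},\tag{2}$$
so positive density means $\alpha<0$. We also consider the family
$$\rho=\rho_0\left(\frac{r}{r_0}\right)^{-\gamma}\left(1+\frac{r}{r_0}\right)^{\gamma-\beta},\qquad \rho_0>0,\quad 3\le\beta\le4,\quad 0\le\gamma\le3 .\tag{3}$$
These profiles obey the dominant energy condition. They include positive-density PFDM ($\beta=\gamma=3$), the NFW halo ($\beta=3,\gamma=1$; Navarro et al. 1997) and the Dehnen (1993) halos ($\beta=4$). The Hernquist (1990) halo has $\beta=4,\gamma=1$.

For a general profile put $h(x)=8\pi\rho(1/x)$. Throughout we assume:

**(A)** $h$ is real analytic on $(0,\infty)$; $h,h',h''\to0$ as $x\to0$; and $h''=o(x^2)$ as $x\to\infty$.

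In Section 3.4 we also assume:

**(B)** $\liminf h'''(x)/x\ge0$, both as $x\to0$ and as $x\to\infty$.

PFDM satisfies (A) for either sign of $\alpha$. The family (3) and the Burkert, Plummer and Einasto profiles satisfy both conditions.

## 3. THERMODYNAMICS OF DARK MATTER AROUND REISSNER–NORDSTRÖM–ADS BLACK HOLE

### 3.1 Equation of state and stable phases

We hold the charge $Q\neq0$ and the function $m(r)$ fixed, just as $\alpha$ is held fixed for PFDM. With $P=3/(8\pi l^2)$, $S=\pi r_+^2$ and $V=4\pi r_+^3/3$,
$$M=\frac{r_+}{2}+\psi Q^2+PV-m(r_+),\qquad dM=T\,dS+\psi\,dQ^2+V\,dP .\tag{4}$$
Introduce
$$x=1/r_+=2\psi,\qquad q=Q^2,\qquad p=8\pi P,\qquad \tau=4\pi T .$$
The relation $4\pi T=f'(r_+)$ becomes the equation of state
$$p=\hat p(x)\equiv\tau x-x^2+qx^4+h(x).\tag{5}$$
Solving it for $q$ gives $Q^2(T,\psi)$. The density thus enters the equation of state directly, as it does in the inverse construction of Rajagopal et al. (2014). The slope of an isotherm is
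$$\hat p'(x)=\tau-\sigma(x),\qquad \sigma(x)=2x-4qx^3-h'(x),\tag{6}$$
so $\sigma/4\pi$ is the spinodal temperature. By (A), $\sigma(0)=0$, $\sigma'(0)=2$, and $\sigma'\to-\infty$ as $x\to\infty$.

At given $T,P>0$ consider the off-shell free energy $\mathcal G(x)=M-TS$ (York 1986). It obeys
$$2\,\mathcal G'(x)=x^{-4}\,[\hat p(x)-p].\tag{7}$$
We use the following terms.

- A *phase* is a global minimum of $\mathcal G$.
- A *triple point* is a point $(T,P)$ with at least three phases.
- A *critical point* is a point $(T,P)$ with a phase $x_c$ at which $\sigma(x_c)=\tau$.

At a critical point the analytic function $\mathcal G$ has a degenerate minimum. Hence $\sigma$ has a local maximum there:
$$\sigma(x)=\tau_c\left[1-\kappa(x-x_c)^{2k}+\dots\right],\qquad\kappa>0 .\tag{8}$$
We call $k$ the order of the critical point. The case $k=2$ is a *tricritical point* (Griffiths 1970).

Four general facts will be needed.

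**(i) Existence and limits.** By (7), $\mathcal G\to+\infty$ at both ends of $(0,\infty)$, locally uniformly in the parameters. So phases exist, and a limit of phases is a phase. As $p\to\infty$ the phases tend to $\infty$, by (5). As $p\to0$ they tend to $0$, because $\min\mathcal G\to-\infty$ while $\mathcal G$ stays bounded below on every half-line $x\ge\epsilon$. For $p\le0$ there is no global minimum.

A phase is always an event horizon. Indeed, for $r>r_+$,
$$rf(r)=2[M(r)-M(r_+)]\ge 2T\,[S(r)-S(r_+)]>0 .$$

**(ii) Monotonicity.** Take phases at two parameter values and add the two inequalities expressing minimality, as in Topkis (1978). This gives
$$-\Delta T\,\Delta S+\Delta P\,\Delta V+\Delta Q^2\,\Delta\psi\le0 .$$
The equilibrium radius is therefore non-decreasing in $T$ and $Q^2$, and non-increasing in $P$. In particular no transition in these variables is reentrant.

**(iii) The stability boundary.** Let $p=\hat p(x)$. Integrating (7) and using (6),
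$$6\,[\mathcal G(y)-\mathcal G(x)]=\int_x^y[\tau-\sigma(u)]\,(u^{-3}-y^{-3})\,du .\tag{9}$$
The weight, together with the orientation of the integral, is positive for both $y>x$ and $y<x$. Hence $x$ is a phase at $\tau>0$ exactly when
$$\tau\ge B(x)\equiv\sup_{y\ne x}\frac{\int_x^y\sigma(u)(u^{-3}-y^{-3})\,du}{\int_x^y(u^{-3}-y^{-3})\,du}.\tag{10}$$
It is the only phase at its pressure when $\tau>B(x)$. The function $B$ is lower semicontinuous, and $\sigma\le B\le\max\sigma$. Thus every global maximum of $\sigma$ gives a critical point.

By (6) and (9), two coexisting phases $x_l<x_s$ (large and small black hole) satisfy the Maxwell rule in the form
$$\int_{x_l}^{x_s}(\sigma-\tau)\,du=\int_{x_l}^{x_s}(\sigma-\tau)\,u^{-3}du=0 .\tag{11}$$

**(iv) A critical point lies between any two coexisting phases.** We have $\sigma(x_l),\sigma(x_s)\le\tau$. By (11), the maximum of $\sigma$ on $[x_l,x_s]$ is therefore attained at an interior point $z$, with value $\tau'>\tau$.

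At temperature $\tau'$ both $x_l$ and $x_s$ are still phases by (10), and $\hat p$ is strictly increasing between them. By (ii), the phases at pressure $\hat p(z)$ lie in $[x_l,x_s]$. The only stationary point of $\mathcal G$ there is $z$. So $z$ is the unique phase, and it is critical.

Consequently, if $\sigma$ has $N$ local maxima, there are at most $N$ critical points and at most $N+1$ coexisting phases.

### 3.2 The van der Waals case and the critical exponents

We say that the diagram is *of van der Waals type* if it has exactly one critical point, and all coexistence occurs, between two phases, on one increasing analytic line joining $(T,P)=(0,0)$ to that point.

Suppose that $\sigma'$ changes sign only once, at $x_c$, and put $\tau_c=\sigma(x_c)>0$. For $\tau\ge\tau_c$ the isotherm is strictly increasing and the phase is unique.

For $0<\tau<\tau_c$ the equation $\sigma=\tau$ has two roots $u_1<x_c<u_2$. Then $\mathcal G$ has two local minima $x_l<u_1$ and $x_s>u_2$ precisely when
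$$\max\{0,\hat p(u_2)\}<p<\hat p(u_1).$$
The difference $\mathcal G(x_l)-\mathcal G(x_s)$ has $P$-derivative $V_l-V_s>0$. By (7) it is positive near the upper end of this interval. It is negative near the lower end, by (7) if $\hat p(u_2)>0$ and by (i) otherwise. So it has exactly one zero.

This zero is analytic in $\tau$ by the implicit function theorem, and $dP/dT=\Delta S/\Delta V>0$. It tends to $p_c$ as $\tau\to\tau_c$. It tends to $0$ as $\tau\to0$, since $\hat p(u_1)\le\tau x_c$.

For the exponents put $t=1-T/T_c$ and $u=x_c+(t/\kappa)^{1/2k}z$. By (8),
$$\tau-\sigma=\tau_c\,t\,\big[z^{2k}(1+o(1))-1\big].$$
The first condition in (11) keeps the endpoints $z_l<0<z_s$ bounded. Using that condition, we may subtract $x_c^{-3}$ from $u^{-3}$ in the second. As $t\to0$ the two conditions become
$$\int_{z_l}^{z_s}(z^{2k}-1)\,dz=\int_{z_l}^{z_s}z\,(z^{2k}-1)\,dz=0 .$$
This is the equal-area rule for the odd function $z^{2k+1}/(2k+1)-z$, which has a single loop. Its unique solution is $z_s=-z_l=(2k+1)^{1/2k}$. Hence
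$$x_s-x_l\simeq2\left[\frac{(2k+1)\,t}{\kappa}\right]^{1/2k},\qquad \tau-\sigma(x_{l,s})\simeq2k\,\tau_c\,t ,\tag{12}$$
and on the critical isotherm $p-p_c\propto(x-x_c)^{2k+1}$.

In the $(Q^2,\psi)$ plane at fixed $p=p_c$, equation (5) gives
$$x_c^4\,\partial_xq\simeq3(\tau-\tau_c)-\tau_c\kappa(x-x_c)^{2k}.$$
The same rescaling applies there, with $t$ replaced by $3(T/T_c-1)$.

Following Xu et al. (2016), let $b,c,d$ be the exponents of the order parameter, the compressibility and the critical isotherm. The heat capacity at fixed $\psi$ vanishes identically. We have shown the following.

**Result 1.** *If $\sigma'$ changes sign once, the diagram is of van der Waals type. If its critical point has order $k$, then in both the $(P,V)$ and $(Q^2,\psi)$ planes*
$$b=\frac1{2k},\qquad c=1,\qquad d=2k+1 .\tag{13}$$

These are the exponents of a Landau potential of degree $2k+2$.

### 3.3 The exact coexistence line for PFDM

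For (2), $\sigma=2x+3\alpha x^2-4qx^3$. Its derivative has exactly one positive zero, which is simple. So Result 1 applies with $k=1$ for every real $\alpha$. We recover the known critical point
$$r_c^2+3\alpha r_c=6Q^2,\qquad \tau_c=\frac{4r_c+3\alpha}{3r_c^2},\qquad p_c=\frac{r_c+\alpha}{2r_c^3}.\tag{14}$$

To solve (11) we use the ratio of the two radii as a parameter, a device applied to RN-AdS by Wei & Liu (2023) among others. Write $r_{l}=\bar r\,e^{\theta}$, $r_s=\bar r\,e^{-\theta}$ and $C=\cosh\theta$. The uniform averages of powers of $w=\bar r u$ over $[x_l,x_s]$ are
$$\langle w\rangle=\langle w^{-3}\rangle=C,\qquad\langle w^2\rangle=\frac{4C^2-1}{3},\qquad\langle w^3\rangle=C(2C^2-1),$$
$$\langle w^{-1}\rangle=\frac{\theta}{\sinh\theta},\qquad\langle w^{-2}\rangle=1 .$$
Conditions (11) say that $\tau=\langle\sigma\rangle$ and $\langle\sigma u^{-3}\rangle=\langle\sigma\rangle\langle u^{-3}\rangle$. Dividing the second by $-2\sinh^2\theta$ gives a quadratic equation:
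$$\bar r^2+\alpha\,\omega\,\bar r=2Q^2(1+2C^2),\qquad \omega=2C+\frac{3\,(C\sinh\theta-\theta)}{2\sinh^3\theta}.$$
It has one positive root. The pressure follows from $p=[x_s\hat p(x_l)-x_l\hat p(x_s)]/(x_s-x_l)$. Therefore
$$\begin{aligned}
\bar r&=\tfrac12\Big[\sqrt{\alpha^2\omega^2+8Q^2(1+2C^2)}-\alpha\omega\Big],\\
4\pi T&=\frac{2C}{\bar r}+\frac{\alpha(4C^2-1)}{\bar r^2}-\frac{4Q^2C(2C^2-1)}{\bar r^3},\\
8\pi P&=\frac1{\bar r^2}+\frac{2\alpha C}{\bar r^3}-\frac{Q^2(4C^2-1)}{\bar r^4}.
\end{aligned}\tag{15}$$

Along the coexistence line $\theta$ is continuous. It tends to $0$ at the critical point, where $\omega\to3$ and (15) reduces to (14). It tends to $\infty$ as $T\to0$, because $x_l<u_1\to0$ while $x_s>x_c$. Since $\theta$ determines $T$, each $\theta>0$ occurs exactly once.

At fixed $l$ a first-order transition occurs if and only if $3/l^2<p_c$. By (14), $p_c$ decreases strictly to $0$ as $Q^2$ grows. Its limit as $Q\to0$ is $\infty$ for $\alpha\ge0$, and $1/(27\alpha^2)$ for $\alpha<0$.

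**Result 2.** *For every real $\alpha$ and every $Q\neq0$, the PFDM diagram is of van der Waals type, and its coexistence line is (15) with $0<\theta<\infty$. At fixed $l$, a critical charge and a transition line in the $(Q^2,T)$ plane exist if and only if $\alpha>-l/9$.*

### 3.4 Which profiles give a van der Waals diagram

Write $h=Ag$, where the shape $g$ satisfies (A) and (B), and $A>0$ is an amplitude. Define
$$\mu(x)=-\frac{g'''(x)}{24x},\qquad\mu_*=\sup\mu .$$
Then
$$\sigma''=-24x\,[\,q-A\mu(x)\,].\tag{16}$$
If $q>A\mu_*$, then $\sigma''<0$ and Result 1 applies with $k=1$. When $g'''\ge0$ this covers all $A$ and $q$.

Now suppose that $g'''<0$ somewhere. By (B), $\mu_*$ is positive, finite and attained at some $x_*$.

**A critical point of higher order.** On the ray $q=\mu_*A$, equation (16) shows that
$$\sigma'=2-A\,(g''+12\mu_*x^2)$$
decreases strictly from the value $2$. So $g''+12\mu_*x^2>0$, and we can define
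$$A_*=\frac{2}{g''(x_*)+12\mu_*x_*^2},\qquad q_*=\mu_*A_* .\tag{17}$$
At $(A_*,q_*)$ the only zero of $\sigma'$ is $x_*$. There $\sigma''$ vanishes to the same even order as $\mu_*-\mu$. Result 1 therefore gives a critical point of order $k\ge2$, and $k=2$ exactly when $\mu''(x_*)\ne0$.

To find triple points we use an elementary *jump argument*. Let a function depend continuously on a parameter in an interval, with its global extremizers locally confined to compact sets. Suppose they never lie in a closed interval $I$, but lie to its left for one parameter value and to its right for another. Then for some parameter value there are extremizers on both sides of $I$. The reason is that the two sets of parameter values are closed and non-empty, and together cover an interval.

**Two maxima of equal height.** Put $q=\nu A$. Choose a small closed interval $J$ around $x_*$ on which $\sigma>0$ at $(A_*,q_*)$. For $(A,\nu)$ close to $(A_*,\mu_*)$, $\sigma$ remains positive on $J$ and all its global maximizers lie in $J$.

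At $\nu=\mu_*$ the function $\sigma$ is strictly concave and $\sigma'(x_*)=2(1-A/A_*)$. Choose $A_-<A_*<A_+$ close to $A_*$. The maximizer is then to the right of $x_*$ at $A_-$, and to the left at $A_+$. This remains true for $\nu$ slightly below $\mu_*$.

For such $\nu$, (16) gives $\sigma''(x_*)>0$, so $x_*$ is never a maximizer. The jump argument gives $A\in[A_-,A_+]$ and points $x_1<x_*<x_2$ in $J$ with
$$\sigma(x_1)=\sigma(x_2)=\max\sigma>\sigma(x_*).$$

At $\tau=\max\sigma$ the isotherm is strictly increasing. So $x_*$ is the unique, non-degenerate minimum of $\mathcal G$ at the pressure $\hat p(x_*)$. By (i) this property survives small changes of $\tau$, $A$ and $q$. Hence, on an open set of $(A,q)$,
$$\sigma>0\ \text{ on }[x_1,x_2],\qquad B(x_*)<\min\{\sigma(x_1),\sigma(x_2)\}.\tag{18}$$

**Condition (18) forces a triple point.** Let $x_0$ minimize $B$ on $[x_1,x_2]$, and put $\tau_0=B(x_0)$. Since $B\ge\sigma$, (18) shows that $\tau_0>0$ and that $x_0$ is an interior point.

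For $0<\tau<\tau_0$ no point of $[x_1,x_2]$ is a phase at any pressure. By (i) and the jump argument, at some pressure there are phases on both sides of this interval.

Now let $\tau\uparrow\tau_0$. These pressures stay bounded, because they equal $\hat p(y)$ with $y<x_1$. They stay away from zero by (i). Passing to a subsequence, we obtain coexisting phases $y_1\le x_1$ and $y_2\ge x_2$ at $\tau_0$.

By (10), $x_0$ is also a phase at $\tau_0$. It lies strictly between $y_1$ and $y_2$, so by (ii) it has the same pressure. Three phases coexist, and (iv) supplies two distinct critical points.

**Result 3.** *Let $g$ satisfy (A) and (B). The phase diagram is of van der Waals type for all $A>0$ and $Q\neq0$ if and only if $g'''\ge0$, that is,*
$$\frac{d^3\rho}{d(1/r)^3}\ge0\quad\text{for all }r .\tag{19}$$
*In that case $(b,c,d)=(\frac12,1,3)$ always. If (19) fails, then:*

1. *the diagram is of van der Waals type, with the same exponents, whenever $Q^2>\mu_*A$;*
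2. *at the parameters (17) there is a globally stable critical point of order $k\ge2$;*
3. *every neighbourhood of (17) contains an open set of parameters whose diagram has a triple point and at least two critical points.*

*In particular the constant $\mu_*$ in item 1 cannot be lowered.*

No non-zero profile with $g''\to0$ as $x\to\infty$ can satisfy (19), since $g''$ would be monotone and vanish at both ends. Items 1–3 therefore apply to the Burkert, Plummer and Einasto halos.

### 3.5 NFW, Hernquist and related halos

For the family (3) use units $r_0=1$. Then $A=8\pi\rho_0r_0^2$ and $g=x^\beta(1+x)^{\gamma-\beta}$. Differentiation gives
$$g'''=x^{\beta-3}(1+x)^{\gamma-\beta-3}\,(d_0+d_1x+d_2x^2+d_3x^3),$$
where
$$d_0=\beta(\beta-1)(\beta-2),\qquad d_1=3\beta(\beta-1)(\gamma-2),$$
$$d_2=3\beta(\gamma-1)(\gamma-2),\qquad d_3=\gamma(\gamma-1)(\gamma-2).$$
For $\gamma\ge2$ all $d_j$ are non-negative, so (19) holds. For $\gamma<2$ we have $g''\to0$ at infinity, so (19) fails. From now on take $\gamma<2$.

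**The shape of $\mu$.** One more derivative gives
$$\mu'=-\tfrac1{24}\,x^{\beta-5}(1+x)^{\gamma-\beta-4}\sum_{j=0}^4e_jx^j,\qquad e_j=(\beta-4+j)\,d_j+(\gamma-8+j)\,d_{j-1},$$
with $d_{-1}=d_4=0$. Clearly $e_0\le0$ and $e_1<0$. The other coefficients are
$$\begin{aligned}
e_2&=3\beta(\gamma-2)\,[(\beta-2)(\gamma-1)+(\beta-1)(\gamma-6)]>0,\\
e_3&=(\gamma-1)(\gamma-2)\,[\gamma(\beta-1)+3\beta(\gamma-5)],\\
e_4&=\gamma(\gamma-1)(\gamma-2)(\gamma-4).
\end{aligned}$$
Each of $e_3,e_4$ is zero or has the sign of $\gamma-1$. By Descartes' rule, $\mu'$ has at most two positive zeros, counted with multiplicity.

Now $\mu$ is negative and increasing near $0$, is positive somewhere, and tends to $0$ at infinity. So it rises to a non-degenerate maximum at $x_*$ and then falls. It may afterwards pass through one negative minimum.

A critical point with $k\ge2$ requires $\mu=q/A>0$ and $\mu'=0$. It therefore occurs only at (17), and there $k=2$.

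**Counting.** The equation $\mu=q/A$ has at most two roots. By (16) and Rolle's theorem, $\sigma$ has at most two local maxima. By (iv) there are at most two critical points and at most three coexisting phases.

Suppose there were triple points at $\tau\le\tau'$. By (iv), in each of them the middle phase lies between the two maxima of $\sigma$, and the other two phases lie outside. The middle phase $y$ of the first is still a phase at $\tau'$. By (ii) it coexists there with the outer phases of the second. Hence $\tau'=B(y)\le\tau$, and the two triple points coincide.

**The threshold amplitude.** Put $\chi=g''+12x^2\mu$. Then $\chi'=12x^2\mu'$, and $\chi\to0$ at both ends. So $\chi$ has its unique global maximum at $x_*$, with value $2/A_*$. At any zero of $\sigma'$, eliminating $q$ gives
$$x\,\sigma''=2\,(A\chi-2).$$

For $A\le A_*$, every zero of $\sigma'$ is therefore a non-degenerate maximum of $\sigma$, except in the case (17) already treated. So there is only one zero, and Result 1 applies.

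For $A>A_*$, the point $x_*$ is never a maximizer of $\sigma$. The maximizers tend to $0$ as $q\to\infty$. They tend to $\infty$ as $q\to0$, because $g'=o(x)$ at infinity. The jump argument gives a charge with two global maximizers, and hence two critical points.

**Result 4.** *In the family (3), the diagram is always of van der Waals type if $\gamma\ge2$. If $\gamma<2$, then:*

1. *it is of van der Waals type for all charges if and only if $8\pi\rho_0r_0^2\le A_*$;*
2. *exactly one pair $(A,Q^2/r_0^2)$ has a critical point of higher order, and this point is tricritical, with $(b,c,d)=(\frac14,1,5)$;*
3. *triple points occur on open sets of parameters arbitrarily near this pair;*
4. *no diagram has more than two critical points, one triple point, or three coexisting phases.*

For the **Hernquist halo**, $g''=12x^2/(1+x)^5$ and $\mu=(3x-2)/[2(1+x)^6]$. Thus $x_*=1$ and $\mu_*=1/128$. The tricritical point is
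$$r_+=r_0,\qquad Q^2=\frac{r_0^2}{30},\qquad 8\pi\rho_0r_0^2=\frac{64}{15},\qquad T=\frac{2}{15\pi r_0},\qquad l^2=30\,r_0^2 .\tag{20}$$
This can be checked directly. At these values (5) factorizes as
$$\hat p(x)-\frac1{10}=\frac{(x-1)^5\,(x^2+8x+3)}{30\,(1+x)^3}.$$
By (7), $x=1$ is then the global minimum of $\mathcal G$, and $d=5$.

For the **NFW halo**, $g''=6x/(1+x)^4$ and $\mu=(3x-1)/[4x(1+x)^5]$. The condition $\mu'=0$ is $15x^2-6x-1=0$, so $x_*=(3+2\sqrt6)/15$. The tricritical point has
$$r_+=(2\sqrt6-3)\,r_0,\qquad Q^2=\Big(8\sqrt6-\frac{39}{2}\Big)r_0^2,\qquad 8\pi\rho_0r_0^2=\frac{2(1+x_*)^5}{3x_*(1+5x_*)}\approx2.89 .\tag{21}$$

### 3.6 A bound on the transition temperature

Assume (A) and the weak energy condition, so that $h\ge0$ and $h'\ge0$. Suppose $T\ge1/(\pi l)$, which is the same as $\tau^2\ge16p/3$.

The quadratic $D_0=\tau x-x^2-p$ has roots $x_-<\tau/2<x_+$. Since $D_0(\tau/4)\ge0$, we have $x_-\le\tau/4$.

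The function $\hat p-p=D_0+qx^4+h$ exceeds $D_0$ and has positive slope on $(0,\tau/2]$. So it has a simple zero $x_l<x_-$. It is negative on $(0,x_l)$ and positive on $(x_l,x_+]$. For $y>x_+$, (7) gives
$$2\,[\mathcal G(y)-\mathcal G(x_l)]>\int_{x_-}^{y}\frac{D_0}{x^4}\,dx>\int_{x_-}^{\infty}\frac{D_0}{x^4}\,dx=\frac{\tau-4x_-}{6x_-^2}\ge0 .$$
Thus $x_l$ is the unique phase, and it is not critical.

**Result 5.** *If the dark matter satisfies (A) and the weak energy condition, every coexistence point and every critical point has*
$$T<\frac1{\pi l},\tag{22}$$
*where $1/(\pi l)$ is the Hawking–Page temperature of the vacuum theory.*

The constant is optimal. For $\alpha=0$, (15) gives $\tau^2/p=32C^2/[3(1+2C^2)]$, which tends to $16/3$ as $\theta\to\infty$. The energy condition cannot be dropped, since for $\alpha>0$ equation (14) gives $T_c\,l\to\infty$ as $Q\to0$.

## 4. GEOTHERMODYNAMICS OF DARK MATTER AROUND REISSNER–NORDSTRÖM–ADS BLACK HOLE

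Xu et al. (2016) use the Ruppeiner (1995) metric on the $(S,Q^2)$ plane at fixed $P$. Since $M$ is linear in $q$, this metric is
$$ds_R^2=T^{-1}\left(M_{SS}\,dS^2+2M_{Sq}\,dS\,dq\right).$$
Write $T=T_0(S)+q\,\psi'(S)$, where $T_0$ is the temperature at zero charge. We have $\psi''/\psi'=-3/(2S)$ and $M_{Sq}\,dq=dT-M_{SS}\,dS$. In the coordinates $S$ and $v=\ln T$,
$$ds_R^2=2\,dv\,dS-F\,dS^2,\qquad F=e^{-v}\Big(T_0'+\frac{3T_0}{2S}\Big)-\frac{3}{2S}.$$
With the convention that a sphere has positive curvature, a metric of this form has $R=-\partial_v^2F$. Hence
$$R=-\frac{1}{8\pi^2r_+^4\,T}\left[\,2r+\frac{12r^3}{l^2}-8\pi\frac{d(r^4\rho)}{dr}\right]_{r=r_+}.\tag{23}$$
For PFDM the bracket is $\alpha+2r_++12r_+^3/l^2$. At $\alpha=0$ this reproduces Eq. (26) of Dehyadegari et al. (2017), who use the opposite sign convention.

The curvature (23) is finite for all $T>0$, including at the critical points. Its singularities therefore do not mark phase transitions, which corrects the interpretation given by Xu et al. (2016).

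Criticality is detected by the normalized curvature on the $(T,V)$ plane (Wei, Liu & Mann 2019). For an equation of state linear in $T$ it is
$$R_N=\frac{(\partial_VP)^2-T^2(\partial_T\partial_VP)^2}{2(\partial_VP)^2}=\frac12\left[1-\frac{\tau^2}{(\tau-\sigma)^2}\right].$$
Substituting (12) gives our last result.

**Result 6.** *In the setting of Result 1, along either coexisting branch,*
$$\lim_{t\to0^+}t^2R_N=-\frac1{8k^2}.\tag{24}$$

For $k=1$ this is the known amplitude $-1/8$ (Wei, Liu & Mann 2019; Hosseini Mansoori et al. 2020). At the tricritical points (20) and (21) it is $-1/32$.

## 5. SUMMARY

For PFDM, the van der Waals behaviour found near the critical point by Xu et al. (2016) holds globally, and the whole coexistence line is given by (15). For a general profile, this behaviour holds at all amplitudes and charges exactly when (19) is satisfied. Otherwise the black hole has triple points and a stable critical point of higher order. In the Dehnen and generalized NFW families this happens precisely for cusps shallower than $r^{-2}$. The Hernquist and NFW tricritical points are (20) and (21), and the normalized Ruppeiner curvature distinguishes them from ordinary critical points. Under the weak energy condition all transitions obey (22).

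These results concern static halos with $T^t{}_t=T^r{}_r$ whose profile is held fixed. The thresholds in (20) and (21) require very compact halos, and halos of galactic compactness lie far on the van der Waals side. Rotating black holes, and halos that respond to the black hole, remain to be studied.

## REFERENCES

- Altamirano, N., Kubizňák, D., Mann, R. B., & Sherkatghanad, Z. 2014, Class. Quantum Grav., 31, 042001
- Bekenstein, J. D. 1973, Phys. Rev. D, 7, 2333
- Cao, Y., Feng, H., Hong, W., & Tao, J. 2021, arXiv:2101.08199
- Chamblin, A., Emparan, R., Johnson, C. V., & Myers, R. C. 1999, Phys. Rev. D, 60, 064018
- Dehnen, W. 1993, MNRAS, 265, 250
- Dehyadegari, A., Sheykhi, A., & Montakhab, A. 2017, Phys. Lett. B, 768, 235 (arXiv:1607.05333)
- Dolan, B. P., Kostouki, A., Kubizňák, D., & Mann, R. B. 2014, Class. Quantum Grav., 31, 242001
- Griffiths, R. B. 1970, Phys. Rev. Lett., 24, 715
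- Hawking, S. W. 1974, Nature, 248, 30
- Hawking, S. W., & Page, D. N. 1983, Commun. Math. Phys., 87, 577
- Hernquist, L. 1990, ApJ, 356, 359
- Hosseini Mansoori, S. A., Rafiee, M., & Wei, S.-W. 2020, arXiv:2007.03255
- Kiselev, V. V. 2003, arXiv:gr-qc/0303031
- Kubizňák, D., & Mann, R. B. 2012, JHEP, 07, 033
- Li, L.-X., & Feng, Z.-W. 2026, arXiv:2608.01200
- Li, M.-D., Wang, H.-M., & Wei, S.-W. 2022, Phys. Rev. D, 105, 104013
- Li, M.-H., & Yang, K.-C. 2012, Phys. Rev. D, 86, 123015
- Navarro, J. F., Frenk, C. S., & White, S. D. M. 1997, ApJ, 490, 493
- Rajagopal, A., Kubizňák, D., & Mann, R. B. 2014, arXiv:1408.1105
- Ruppeiner, G. 1995, Rev. Mod. Phys., 67, 605
- Spallucci, E., & Smailagic, A. 2013, Phys. Lett. B, 723, 436
- Tavakoli, M., Wu, J., & Mann, R. B. 2022, JHEP, 12, 117
- Topkis, D. M. 1978, Oper. Res., 26, 305
- Wei, S.-W., & Liu, Y.-X. 2023, arXiv:2308.11886
- Wei, S.-W., Liu, Y.-X., & Mann, R. B. 2019, arXiv:1909.03887
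- Xu, Z., Hou, X., Wang, J., & Liao, Y. 2016, arXiv:1610.05454
- Yasir, M., Mujahid, H. B., Javed, F., & Qaisar, S. 2026, arXiv:2610.34334
- York, J. W. 1986, Phys. Rev. D, 33, 2092
- Zhang, S.-H., Zhang, J.-F., & Zhang, X. 2026, arXiv:2609.31144
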